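\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Chromatic discrepancy without one cycle length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for each $\ell\ge3$ every graph other than $K_\ell$ with chromatic number $\chi$ and no cycle of length $\ell+1$ has chromatic discrepancy at least $\chi-\ell+1$.
This is sharp for every $\ell$, and it settles two conjectures of Corsini, Picasarri-Arrieta, Pierron, Pirot and Robinson.

For large $\chi$ the excluded length hardly matters. We show that once $\chi\ge3\ell^2$ every proper colouring of such a graph has a rainbow induced $3$-colourable subgraph on $\chi$ vertices.
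In this range the chromatic discrepancy is thereby determined up to an additive $2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A proper colouring may be economical for a graph as a whole and yet very wasteful on some of its induced subgraphs.
The waste is most visible on {\em rainbow} subgraphs, those in which no colour is repeated.
Here we study how much waste is unavoidable when a single cycle length is excluded.

The relevant parameter was introduced by Aravind, Kalyanasundaram, Sandeep and Sivadasan~\cite{AKSS15}.
The {\em chromatic discrepancy} of a graph $G$ is
\[
\varphi(G)=\min_{c}\,\max_{H}\,\bigl(|c(V(H))|-\chi(H)\bigr),
\]
where $c$ ranges over all proper colourings of $G$, with any number of colours, and $H$ over all nonempty induced subgraphs of $G$.
An optimal colouring shows that $\varphi(G)\le\chi(G)-1$, and the problem is to decide which graphs come close to this.
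Bounded clique number does not suffice: Aravind, Cambie, Cames van Batenburg, de Joannis de Verclos, Kang and Patel~\cite{ACC21} observed that $\chi-\varphi$ is unbounded on $K_4$-free graphs, while they proved $\varphi\ge\chi-\log_2\chi-1$ for triangle-free graphs.
Corsini, Picasarri-Arrieta, Pierron, Pirot and Robinson~\cite{CPPPR25} improved the latter bound to the optimal $\chi-2$.
They proposed two successively stronger extensions to longer cycles.
Throughout, a graph is {\em $C_{\ell+1}$-free} if it has no cycle of length exactly $\ell+1$, induced or not.

\begin{conjecture}[{\cite[Conj.~2]{CPPPR25}}]\label{conj:weak}
For each $\ell\ge2$ every $C_{\ell+1}$-free graph of chromatic number $\chi$ has chromatic discrepancy at least $\chi-\ell$.
\end{conjecture}

\begin{conjecture}[{\cite[Conj.~3]{CPPPR25}}]\label{conj:strong}
For each $\ell\ge3$ every $C_{\ell+1}$-free graph of chromatic number $\chi$, other than $K_\ell$, has chromatic discrepancy at least $\chi-\ell+1$.
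\end{conjecture}

\noindent
They verified Conjecture~\ref{conj:strong} for $\ell=3$ and for $\chi<(5\ell+2)/3$, and Conjecture~\ref{conj:weak} also for $\ell=2$ and for $\chi<(11\ell+16)/6$.
Their general bound is $\varphi\ge\chi-O_\ell(\log\log\chi)$.
To our knowledge, there was no $\ell\ge4$ for which $\chi-\varphi$ was known to be bounded.
In Section~\ref{sec:discrepancy} we prove the following.

\begin{theorem}\label{thm:main}
Conjecture~\ref{conj:strong} is true, and hence so is Conjecture~\ref{conj:weak}.
\end{theorem}

\noindent
Both bounds are sharp.
Indeed $\varphi(K_\ell)=0$, and $K_\ell$ together with an isolated vertex has chromatic discrepancy $1$.
A third conjecture in~\cite{CPPPR25}, which extends Conjecture~\ref{conj:weak} to all graphs whose closed neighbourhoods are $\ell$-colourable, is not settled here.

The two extremal examples have chromatic number only $\ell$.
In Section~\ref{sec:large} we show that the conjectured bounds are far from the truth when $\chi$ is much larger.

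\begin{theorem}\label{thm:large}
For each $\ell\ge4$ every properly coloured $C_{\ell+1}$-free graph of chromatic number $\chi$ contains
\begin{itemize}
\item a rainbow induced subgraph on $\chi$ vertices of chromatic number at most $3\lceil3\ell^2/\chi\rceil$, and
\item a rainbow induced bipartite subgraph on at least $\chi-\ell^2$ vertices.
\end{itemize}
\end{theorem}

\noindent
The second part provides a rainbow independent set of size at least $\frac12(\chi-\ell^2)$. This may be compared with the bound $\frac12\chi$ obtained in~\cite{ACC21} for triangle-free graphs.
The first part, together with the case $\ell=3$ of Theorem~\ref{thm:main}, has the following consequence.

\begin{corollary}\label{cor:large}
For each $\ell\ge3$ every $C_{\ell+1}$-free graph of chromatic number $\chi\ge3\ell^2$ has chromatic discrepancy between $\chi-3$ and $\chi-1$.
\end{corollary}

\medskip

Both theorems rest on a dichotomy, given in Section~\ref{sec:rainbow}: either there is a large rainbow subgraph of small chromatic number, or the neighbourhoods of a few edges swallow many colour classes.
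It then remains to bound the effect on the chromatic number of deleting such a neighbourhood.
For Theorem~\ref{thm:large} we need the following fact, which may be useful elsewhere.

\begin{theorem}\label{thm:deletion}
Let $\ell\ge4$ and let $G$ be a $C_{\ell+1}$-free graph with $\chi(G)>\ell^2+2$.
For every edge $xy$ of $G$, deleting $N(x)\cup N(y)$ lowers the chromatic number by at most $2$.
\end{theorem}

\noindent
Note that the deleted set may well contain a clique on $\ell$ vertices.

We suspect that the quadratic threshold in Corollary~\ref{cor:large} is an artefact of our proof.

\begin{conjecture}\label{conj:new}
There is some $C>0$ such that for each $\ell\ge3$ every $C_{\ell+1}$-free graph of chromatic number $\chi>\ell$ has chromatic discrepancy at least $\chi-C$.
\end{conjecture}

\noindent
The example of $K_\ell$ shows that the condition on $\chi$ cannot be relaxed.
For any fixed $\varepsilon>0$, Theorem~\ref{thm:large} confirms the statement under the extra assumption $\chi\ge\varepsilon\ell^2$, with $C$ depending on $\varepsilon$.

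\section{Rainbow subgraphs and dominating edges}\label{sec:rainbow}

All graphs are finite and simple.
For $U\subseteq V(G)$ we abbreviate $\chi(G[U])$ to $\chi(U)$, with $\chi(\emptyset)=0$.
For an edge $e=xy$ we write $N(e)=N(x)\cup N(y)$. This set contains $x$ and $y$.

The bound of~\cite{ACC21} on rainbow independent sets comes from the observation that when such a set cannot be extended, its colour classes and neighbourhoods cover the graph and so yield a colouring with few colours.
We use the same accounting, but to build several independent sets at once we replace the greedy choice by a theorem of Haxell.
Given disjoint vertex sets $U_1,\dots,U_p$, an {\em independent transversal} is an independent set consisting of one vertex from each. We write $U_J=\bigcup_{j\in J}U_j$.

\begin{theorem}[Haxell~\cite{Hax95,Hax11}, cf.~\cite{HaWd24}]\label{thm:haxell}
Let $H$ be a graph and let $U_1,\dots,U_p$ be a partition of $V(H)$ into nonempty sets that has no independent transversal.
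Then there are a nonempty $J\subseteq\{1,\dots,p\}$ and a set $Z$ of at most $|J|-1$ edges of $H[U_J]$ such that $U_J\subseteq\bigcup_{e\in Z}N(e)$.
\end{theorem}

\noindent
It matters for us that the dominating vertices come in adjacent pairs, so we recall the proof of this form of the theorem in the appendix.
We apply it to an auxiliary graph, with the standard devices of disjoint copies (to encode a colouring) and dummy vertices (to allow some classes to be missed).

\begin{lemma}\label{le:dichotomy}
Let $G$ be a graph properly coloured with exactly $p$ colours, and let $m\ge1$ and $1\le n\le p$ be integers.
If $G$ has no rainbow induced $m$-colourable subgraph on $n$ vertices, then for some $t\ge1$ there are edges $e_1,\dots,e_t$ of $G$ such that
\[
0\le\chi\bigl(V(G)\setminus(N(e_1)\cup\dots\cup N(e_t))\bigr)\le n-mt-1.
\]
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_p$ be the colour classes.
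Let $H$ be the disjoint union of $m$ copies of $G$ and $p-n$ copies of $K_p$, and call these copies the {\em pieces} of $H$.
Let $U_j$ consist of the $m$ copies of $V_j$ and the $j$th vertex of each copy of $K_p$.

An independent transversal of $U_1,\dots,U_p$ has at most one vertex in each copy of $K_p$, and so at least $n$ vertices in the copies of $G$.
These correspond to distinctly coloured vertices of $G$, which split into $m$ independent sets according to their pieces.
By assumption this is impossible. Hence Theorem~\ref{thm:haxell} supplies $J$ and $Z$.

Every piece meets $U_J$, and a vertex of $U_J$ can only lie in $N(e)$ for an edge $e$ of its own piece.
Thus every piece contains an edge of $Z$.
Choose a copy of $G$ with the fewest edges of $Z$, and let $e_1,\dots,e_t$ be the corresponding edges of $G$.
Then $t\ge1$ and
\[
mt+(p-n)\le|Z|\le|J|-1.
\]
The set $N(e_1)\cup\dots\cup N(e_t)$ contains $V_j$ for every $j\in J$.
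The rest of $G$ is therefore properly coloured with at most $p-|J|\le n-mt-1$ colours.
\end{proof}

\section{Chromatic discrepancy}\label{sec:discrepancy}

In this section we prove Theorem~\ref{thm:main}.
Let $G$ be $C_{\ell+1}$-free, where $\ell\ge3$, and let $e=xy$ be an edge of $G$.
We set $B(e)=N(e)\setminus\{x,y\}$.
By closing a path through $x$, through $y$, or through the edge $xy$, we obtain the following two properties of $G-\{x,y\}$.
\begin{enumerate}
\item[(P1)] No path on $\ell$ vertices has both ends in $N(x)$ or both ends in $N(y)$.
\item[(P2)] No path on $\ell-1$ vertices has one end in $N(x)$ and the other in $N(y)$.
\end{enumerate}
We also repeatedly use two elementary facts.
A graph of chromatic number at least $d+1$ has a non-bipartite subgraph of minimum degree at least $d$, provided $d\ge2$ (take a $(d+1)$-critical subgraph).
In a graph of minimum degree at least $d$, any path on at most $d+1$ vertices extends greedily at a prescribed end to a path on exactly $d+1$ vertices.

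\begin{lemma}\label{le:edge}
We have $\chi(B(e))\le\ell-1$ and $\chi(N(e))\le\ell$.
\end{lemma}

\begin{proof}
We first claim that if $F$ is a subgraph of $G[B(e)]$ of minimum degree at least $\ell-1$, then no edge of $F$ has both ends in $N(x)$ or both ends in $N(y)$.
Suppose by symmetry that $b_1b_2$ is an edge of $F$ with $b_1,b_2\in N(x)$, and extend it to a path $b_1b_2\cdots b_\ell$ in $F$.
By (P1) we have $b_\ell\notin N(x)$, and so $b_\ell\in N(y)$.
But then $b_2\cdots b_\ell$ violates (P2).
This proves the claim.
In particular every such $F$ is bipartite, which implies $\chi(B(e))\le\ell-1$.

For the second bound it suffices to show that every subgraph $F$ of $G[N(e)]$ of minimum degree at least $\ell$ is bipartite.
The graph $F'=F-\{x,y\}$ has minimum degree at least $\ell-2$, so each of its vertices begins a path on $\ell-1$ vertices in $F'$.
The other end of that path lies in $N(x)$ or in $N(y)$.
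By (P2), it follows that no vertex of $F'$ is adjacent to both $x$ and $y$.
Hence $F'$ in fact has minimum degree at least $\ell-1$, and the claim applies to it.
Moreover $y$ has no neighbour in $V(F')\cap N(x)$, and $x$ has none in $V(F')\cap N(y)$.
So $V(F)\cap N(x)$ and $V(F)\cap N(y)$ form a bipartition of $F$.
\end{proof}

\noindent
Once $B(e)$ is deleted, the vertices $x$ and $y$ have no neighbours except each other.
Thus Lemma~\ref{le:edge} gives, for every $U\subseteq V(G)$,
\begin{align}
\chi(U)&\le\chi(U\setminus N(e))+\ell,\label{eq:crude}\\
\chi(U)&\le\max\{2,\chi(U\setminus N(e))\}+\ell-1.\label{eq:fine}
\end{align}

We treat optimal and non-optimal colourings separately.

\begin{lemma}\label{le:nonoptimal}
Let $\ell\ge3$ and let $G$ be a $C_{\ell+1}$-free graph of chromatic number $\chi$.
In any proper colouring of $G$ that uses more than $\chi$ colours, there is a rainbow induced $\ell$-colourable subgraph on $\chi+1$ vertices.
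\end{lemma}

\begin{proof}
Suppose not, and let $e_1,\dots,e_t$ be given by Lemma~\ref{le:dichotomy} with $m=\ell$ and $n=\chi+1$.
Set $U_0=V(G)$ and $U_i=U_{i-1}\setminus N(e_i)$ for $1\le i\le t$, so that $0\le\chi(U_t)\le\chi-\ell t$.
By~\eqref{eq:crude} we have $\chi(U_{t-1})\le\chi-\ell t+\ell$, and the right-hand side is at least $2$.
Now $t-1$ applications of~\eqref{eq:fine} give
\[
\chi=\chi(U_0)\le\chi-\ell t+\ell+(\ell-1)(t-1)=\chi-t+1.
\]
Therefore $t=1$.
In that case~\eqref{eq:fine} reads $\chi\le\max\{2,\chi-\ell\}+\ell-1$, which forces $\chi\le\ell+1$.

Take any $\chi+1\le\ell+2$ distinctly coloured vertices, and let $F$ be the subgraph they induce.
Note that $F$ contains no $K_{\ell+1}$.
If $F$ has at most $\ell+1$ vertices, then it is plainly $\ell$-colourable.
If it has $\ell+2$ vertices, then no single vertex covers all edges of its complement.
The complement thus contains a triangle or two disjoint edges, and again $F$ is $\ell$-colourable.
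This is a contradiction.
\end{proof}

For optimal colourings we use, as in~\cite{CPPPR25}, the classic fact that every colour class has a vertex adjacent to all the other classes.

\begin{lemma}\label{le:optimal}
Let $\ell\ge3$ and let $G$ be a non-complete $C_{\ell+1}$-free graph of chromatic number $\chi$.
In any proper colouring of $G$ with $\chi$ colours, there is a rainbow induced $(\ell-1)$-colourable subgraph on $\chi$ vertices.
\end{lemma}

\begin{proof}
As $G$ is not complete, some colour class has at least two vertices.
This class contains a vertex $v$ with a neighbour in each other class, for otherwise we could recolour all its vertices and save a colour.
Let $v'\ne v$ be another vertex of the same class.
Let $R$ consist of $v'$ and one neighbour of $v$ from each other class.
Then $R$ is rainbow, $|R|=\chi$ and $v\notin R$.

If $\chi(R)\ge\ell$, then $G[R]$ has a subgraph $F$ of minimum degree at least $\ell-1\ge2$.
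We find a path on $\ell$ vertices in $F$ of which $v'$ is not an end.
If $v'\in V(F)$, we extend a three-vertex path centred at $v'$; otherwise any path on $\ell$ vertices will do.
Both ends of the path are adjacent to $v$, so $G$ has a cycle of length $\ell+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell\ge3$ and let $G\ne K_\ell$ be a $C_{\ell+1}$-free graph of chromatic number $\chi$.
Since $\varphi(G)\ge0$, we may assume that $\chi\ge\ell$, and then $G$ is not complete.
By Lemmas~\ref{le:nonoptimal} and~\ref{le:optimal}, every proper colouring of $G$ has a rainbow induced subgraph $H$ with $|V(H)|-\chi(H)\ge\chi-\ell+1$.
This proves Conjecture~\ref{conj:strong}.
The only further cases of Conjecture~\ref{conj:weak} are $G=K_\ell$, which is trivial, and $\ell=2$, which is the theorem on triangle-free graphs in~\cite{CPPPR25}.
\end{proof}

\section{Large chromatic number}\label{sec:large}

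This section contains the proofs of Theorems~\ref{thm:large} and~\ref{thm:deletion}.
Throughout, $\ell\ge4$, the graph $G$ is $C_{\ell+1}$-free, $e=xy$ is an edge of $G$, and $h=\lfloor\ell/2\rfloor-1\ge1$.

In~\eqref{eq:crude} we spent $\ell$ new colours on $N(e)$.
We now give it old colours instead, and push the resulting conflicts away from $e$ for $h$ steps.
The vertices at which the conflicts end up are so placed that the excluded cycle forces them to induce a bipartite graph.
Pushing colours along a prescribed sequence is a well-known generalisation of Kempe's argument, cf.~\cite{BMMN16,Tuz92}, and moving the last conflicts onto spare colours is in the spirit of Albertson's precolouring extension theorem~\cite{Alb98}.

\begin{lemma}\label{le:push}
Let $R$ and $S$ be disjoint subsets of $V(G)\setminus\{x,y\}$ with $S\subseteq B(e)$.
Let $s\ge1$ and $q\ge sh$ be integers such that $\chi(S)\le s$ and $\chi(R)\le q$.
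Then there is a set $W\subseteq R$ such that $G[W]$ is bipartite and $\chi((R\cup S)\setminus W)\le q$.
\end{lemma}

\begin{proof}
Fix a proper colouring $f$ of $G[R]$ from a palette of $q$ colours, and name $sh$ of these colours $(i,j)$, for $1\le i\le s$ and $1\le j\le h$.
Partition $S$ into independent sets $L_{1,0},\dots,L_{s,0}$, some of which may be empty.
For $j=1,\dots,h$ in turn, define
\[
L_{i,j}=\{v\in R\mid f(v)=(i,j)\text{ and $v$ has a neighbour in }L_{i,j-1}\}.
\]
The sets $L_{i,j}$, for $1\le i\le s$ and $0\le j\le h$, are independent and pairwise disjoint.
Let $W=L_{1,h}\cup\dots\cup L_{s,h}$.

For all $1\le i\le s$ and $1\le j\le h$, give colour $(i,j)$ to the vertices of $L_{i,j-1}$.
Let all other vertices of $R\setminus W$ keep their colour under $f$.
The class of colour $(i,j)$ is now $L_{i,j-1}\cup(f^{-1}(i,j)\setminus L_{i,j})$, which is independent by the definition of $L_{i,j}$.
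So we have a proper $q$-colouring of $(R\cup S)\setminus W$.

It remains to show that $G[W]$ is bipartite.
For $w\in L_{i,h}$, call $i$ the {\em index} of $w$, and fix a path $P_w$ that starts at $w$ and consists of one vertex from each of $L_{i,h},L_{i,h-1},\dots,L_{i,0}$, in this order.
This path has $h+1$ vertices, avoids $x$ and $y$, and ends in $S$.
Say that $w$ has {\em type $x$} if the last vertex of $P_w$ is adjacent to $x$.
Otherwise that vertex is adjacent to $y$, and we say that $w$ has {\em type $y$}.
Paths belonging to vertices of different indices are disjoint, and adjacent vertices of $W$ have different indices.
Hence for every edge $ww'$ of $G[W]$, the paths $P_w$ and $P_{w'}$ combine with $ww'$ into a path on $2h+2$ vertices.

If $\ell$ is even, then $2h+2=\ell$.
By (P1), adjacent vertices of $W$ have different types, and we are done.

If $\ell$ is odd, then $2h+2=\ell-1$.
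By (P2), adjacent vertices of $W$ have the same type.
Suppose that some $z\in W$ has neighbours $w,w'\in W$ of different indices.
Then $w$, $z$ and $w'$ have three distinct indices and a common type.
Joining $P_w$ to $P_{w'}$ through $z$ gives a path on $\ell$ vertices that violates (P1).
So all neighbours in $W$ of any vertex of $W$ have the same index.
It follows that along any cycle of $G[W]$ the indices alternate between two distinct values, and so the cycle is even.
\end{proof}

When few colours are available, we insert $B(e)$ in several batches.

\begin{lemma}\label{le:batches}
For every integer $b\ge1$ and every $U\subseteq V(G)$,
\[
\chi(U)\le\max\{\ell^2/b,\ \chi(U\setminus N(e))\}+2b.
\]
\end{lemma}

\begin{proof}
If $b\ge\ell$, this follows from~\eqref{eq:crude}.
So assume $b\le\ell-1$ and let $s=\lceil(\ell-1)/b\rceil$.
Then $s\le2(\ell-1)/b$, and so $sh\le\ell^2/b$.
By Lemma~\ref{le:edge}, we can partition $U\cap B(e)$ into sets $S_1,\dots,S_b$ with $\chi(S_a)\le s$ for every $a$.

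Let $R_0=U\setminus N(e)$ and $q=\max\{sh,\chi(R_0)\}$.
For $a=1,\dots,b$ in turn, apply Lemma~\ref{le:push} to $R_{a-1}$ and $S_a$.
This gives a set $W_a\subseteq R_{a-1}$ such that $G[W_a]$ is bipartite and $R_a=(R_{a-1}\cup S_a)\setminus W_a$ satisfies $\chi(R_a)\le q$.
At the end we have
\[
U\subseteq R_b\cup\{x,y\}\cup W_1\cup\dots\cup W_b.
\]
Since $W_1\subseteq R_0$ is disjoint from $N(e)$, the set $\{x,y\}\cup W_1$ also induces a bipartite graph.
Thus $\chi(U)\le q+2b$.
\end{proof}

\noindent
Theorem~\ref{thm:deletion} is the case $b=1$ and $U=V(G)$.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $G$ be a properly coloured $C_{\ell+1}$-free graph of chromatic number $\chi$.
For any edges $e_1,\dots,e_t$ and any $b\ge1$, applying Lemma~\ref{le:batches} once for each edge gives
\begin{equation}\label{eq:iterated}
\chi\le\max\{\ell^2/b,\ \chi(U)\}+2bt,\qquad\text{where }U=V(G)\setminus(N(e_1)\cup\dots\cup N(e_t)).
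\end{equation}

For the first part, let $b=\lceil3\ell^2/\chi\rceil$, so that $\ell^2/b\le\chi/3$.
If there is no suitable subgraph, then Lemma~\ref{le:dichotomy} with $m=3b$ and $n=\chi$ provides edges $e_1,\dots,e_t$ for which $0\le\chi(U)\le\chi-3bt-1$.
In particular $2bt<2\chi/3$.
Hence both $\ell^2/b+2bt$ and $\chi(U)+2bt$ are less than $\chi$, contrary to~\eqref{eq:iterated}.

For the second part, we may assume that $\chi>\ell^2$.
If there is no suitable subgraph, then Lemma~\ref{le:dichotomy} with $m=2$ and $n=\chi-\ell^2$ provides edges $e_1,\dots,e_t$ for which $\chi(U)\le\chi-\ell^2-2t-1$.
Now~\eqref{eq:iterated} with $b=1$ gives $\chi\le\ell^2+\chi(U)+2t<\chi$, again a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Alb98}
M.~O. Albertson.
\newblock You can't paint yourself into a corner.
\newblock {\em J. Combin. Theory Ser. B}, 73(2):189--194, 1998.

\bibitem{ACC21}
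N.~R. Aravind, S.~Cambie, W.~Cames~van Batenburg, R.~de~Joannis~de Verclos, R.~J. Kang, and V.~Patel.
\newblock Structure and colour in triangle-free graphs.
\newblock {\em Electron. J. Combin.}, 28(2), 2021. arXiv:1912.13328.

\bibitem{AKSS15}
N.~R. Aravind, S.~Kalyanasundaram, R.~B. Sandeep, and N.~Sivadasan.
\newblock The chromatic discrepancy of graphs.
\newblock {\em Discrete Appl. Math.}, 184:40--49, 2015.

\bibitem{BMMN16}
R.~C. Brewster, S.~McGuinness, B.~Moore, and J.~A. Noel.
\newblock A dichotomy theorem for circular colouring reconfiguration.
\newblock {\em Theoret. Comput. Sci.}, 639:1--13, 2016.

\bibitem{CPPPR25}
T.~Corsini, L.~Picasarri-Arrieta, T.~Pierron, F.~Pirot, and E.~Robinson.
\newblock Chromatic discrepancy of locally $s$-colourable graphs.
\newblock arXiv:2508.02985, 2025.

\bibitem{Hax95}
P.~E. Haxell.
\newblock A condition for matchability in hypergraphs.
\newblock {\em Graphs Combin.}, 11(3):245--248, 1995.

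\bibitem{Hax11}
P.~Haxell.
\newblock On forming committees.
\newblock {\em Amer. Math. Monthly}, 118(9):777--788, 2011.

\bibitem{HaWd24}
P.~Haxell and R.~Wdowinski.
\newblock Degree criteria and stability for independent transversals.
\newblock {\em J. Graph Theory}, 106, 2024. arXiv:2305.10595.

\bibitem{Tuz92}
Zs.~Tuza.
\newblock Graph coloring in linear time.
\newblock {\em J. Combin. Theory Ser. B}, 55(2):236--243, 1992.

\end{thebibliography}

\appendix

\section{Independent transversals}

The following argument is Haxell's.

\begin{proof}[Proof of Theorem~\ref{thm:haxell}]
After discarding some parts and renumbering, we may assume that $U_2,\dots,U_p$ have an independent transversal while $U_1,\dots,U_p$ do not.

A {\em configuration} consists of an independent transversal $T$ of $U_2,\dots,U_p$ and a sequence of vertices $x_1,\dots,x_r$, where $r\ge0$.
Write $Y_i=N(x_i)\cap T$.
For $0\le i\le r$, let $J_i$ consist of $1$ and the indices of the parts that meet $Y_1\cup\dots\cup Y_i$.
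Call a vertex {\em $i$-free} if it lies in $U_{J_i}$ and has no neighbour in $\{x_1,\dots,x_i\}\cup Y_1\cup\dots\cup Y_i$.
Call the configuration {\em valid} if $x_i$ is $(i-1)$-free and $Y_i\ne\emptyset$ for every $1\le i\le r$.
In a valid configuration the sets $Y_i$ are pairwise disjoint, so $r<p$.
Any configuration with $r=0$ is valid.
Choose a valid one for which $(|Y_1|,\dots,|Y_r|,\infty)$ is lexicographically least.

Let $J=J_r$ and $Z=\{x_iy\mid 1\le i\le r,\ y\in Y_i\}$.
Then $Z$ consists of $|J|-1$ edges of $H[U_J]$, and it suffices to show that no vertex is $r$-free.
Suppose that $x$ is $r$-free.
If $x$ has a neighbour in $T$, then appending $x$ to the sequence contradicts minimality.
So $x$ has no neighbour in $T$.

We now perform the following exchange.
We have $x\notin U_1$, as otherwise $T\cup\{x\}$ would be an independent transversal of all the parts.
So $x$ lies in the same part as some $y\in Y_j$ with $j\le r$, and $x\ne y$ because $y$ is adjacent to $x_j$.
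Replace $y$ by $x$ in $T$, and discard $x_{j+1},\dots,x_r$.
Since $x$ is adjacent to none of $x_1,\dots,x_j$, the sets $Y_1,\dots,Y_{j-1}$ are unchanged and $Y_j$ loses exactly $y$.
If $Y_j$ is still nonempty, we stop.
Otherwise $x_j$ is $(j-1)$-free and has no neighbour in the new $T$.
We then remove it from the sequence and repeat the exchange, with $x_j$ and $j-1$ in the roles of $x$ and $r$.

The sequence becomes shorter with each repetition, so we eventually stop.
At that point we have a valid configuration in which, for some $j$, the sets $Y_1,\dots,Y_{j-1}$ are as they were originally and $Y_j$ is smaller.
This contradicts minimality.
\end{proof}

\end{document}
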